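\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\co}{\colon}
\newcommand{\bL}{\bar L}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\codim}{codim}
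\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\perm}{perm}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dc}{dc}

\title{A sharp lower bound for the minors of a determinantal expression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a polynomial of degree $d\ge 2$ over an arbitrary field, and suppose that the singular locus of its leading form has codimension $c\ge 5$. We prove that if $F$ is the determinant of an $m\times m$ matrix of affine linear forms, then for each $j<c/2$ this matrix has a minor of size $m-j$ and degree at least $(j+1)(d-2)+2$. It follows that $m\ge\lceil c/2\rceil(d-1)+1$, which strengthens the bound $m\ge c+1$ of Alper, Bogart and Velasco. It also follows that the linear part of the matrix has rank at least $\lceil c/2\rceil(d-2)+2$, however large $m$ is. These bounds are attained for all $c$ and $d$. We also treat entries of higher degree, and we show that the size bound fails for border complexity and fails if $\lceil c/2\rceil$ is replaced by the strength.
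\end{abstract}
\maketitle

\section{Introduction}

Fix a field $k$ and a polynomial $F\in k[x_1,\ldots,x_n]$ of degree $d$. The \emph{leading form} of $F$ is its homogeneous part $f$ of degree $d$. We write $\Sing(f)$ for the common zero locus in $\bA^n$ of $f$ and its partial derivatives.

\begin{definition}
A \emph{determinantal expression} for $F$ is a square matrix $L$ of affine linear forms with $\det L=F$. The least size of such a matrix is the \emph{determinantal complexity} $\dc(F)$. The \emph{linear part} of $L$ is $L-L(0)$, and its rank is taken over $k(x_1,\ldots,x_n)$.
\end{definition}

Alper, Bogart and Velasco \cite{abv} proved that $\dc(f)\ge c+1$ for every form $f$ of degree $d>2$ with $c=\codim\Sing(f)>4$. Our main theorem has the same hypothesis on $c$. It does not require homogeneity, and it constrains expressions of every size, not only the smallest ones.

\begin{theorem}\label{T:main}
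Let $k$ be any field. Let $F\in k[x_1,\ldots,x_n]$ have degree $d\ge2$ and leading form $f$, and suppose that $c=\codim\Sing(f)>4$. Let $L$ be a determinantal expression for $F$ of size $m$. Then for every integer $0\le j<c/2$, the matrix $L$ has an $(m-j)\times(m-j)$ minor of degree at least
$$(j+1)(d-2)+2.$$
\end{theorem}

The degree of a minor is bounded both by its size and by the rank of the linear part. Taking the largest allowed $j$ therefore gives:

\begin{corollary}\label{C:size}
Under the hypotheses of Theorem \ref{T:main}:
\begin{enumerate}
\item $\dc(F)\ge\lceil c/2\rceil(d-1)+1$;
\item the linear part of every determinantal expression for $F$ has rank at least $\lceil c/2\rceil(d-2)+2$.
\end{enumerate}
\end{corollary}

By (2), at least $\lceil c/2\rceil(d-2)+2$ rows and columns are needed to cover the nonconstant entries, even if constant entries are free. The hypothesis $c>4$ cannot be weakened, because the generic $d\times d$ determinant has $c=4$ and determinantal complexity $d$. Nor can any of the conclusions be improved:

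\begin{theorem}\label{T:sharp}
For every field $k$, every $c\ge5$ and every $d\ge2$, there is a form $f$ of degree $d$ with $\codim\Sing(f)=c$ and a determinantal expression for $f$ that attains all the bounds of Theorem \ref{T:main} and Corollary \ref{C:size} at once.
\end{theorem}

The bound $c+1$ has been improved several times. Kumar and Volk \cite{kv1} showed that $\dc(x_1^n+\cdots+x_n^n)\ge 3n/2-3$. Counting polar points gives
\begin{equation}\label{E:polar}
\dc(f)\ge\frac{(c-1)(d-1)}{4e}
\end{equation}
for complex forms, where $e=\exp(1)$; see Sheshadri \cite[Thm.~4.5]{she1} and the OpenAI preprint \cite{oai}. This bound also holds for border complexity, and it was extended to all characteristics in \cite[Thm.~3.1]{she2}. A short proof of a quadratic bound for power sums is given in \cite{kv2}. For $d\ge4$, Ju \cite[Thm.~1.4, Prop.~4.9]{ju} refined the argument of \cite{abv} to a bound that can reach, but never exceeds, $\lceil 3c/2\rceil+1$. For exact complexity, Corollary \ref{C:size}(1) is at least as strong as each of these, and it replaces the constant $1/(4e)$ by the optimal constant $1/2$.

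Two further results are close to ours. Sheshadri \cite[Thm.~4.1]{she3} proved that an expression for an irreducible complex form has a cofactor of degree at least $2d-2$ whenever its cokernel is free on the hypersurface. This gives the case $j=1$ of Theorem \ref{T:main} for such forms. Kumar \cite{kumar} proved the analogue of Corollary \ref{C:size}(1) for power sums in the restricted model of homogeneous algebraic branching programs.

We next record some exact values. Part (1) below answers a question of Ju \cite[Question~1.7]{ju}.

\begin{corollary}\label{C:exact}
Let $k$ be algebraically closed and let $d\ge2$.
\begin{enumerate}
\item If $w\ge3$, then $\dc\big(\sum_{i=1}^w x_{i1}\cdots x_{id}\big)=w(d-1)+1$.
\item If $n\ge5$ and $d\neq0$ in $k$, then $\dc(x_1^d+\cdots+x_n^d)=\lceil n/2\rceil(d-1)+1$.
\item Every nonsingular cubic form in five variables has determinantal complexity $7$.
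\end{enumerate}
\end{corollary}

\begin{remark}
A preprint of Xie \cite[Cor.~1.2]{xie} shows that $\codim\Sing(\perm_n)=2n$ when ${\rm char}(k)\ne2$. Given this, every determinantal expression for $\perm_n$ with $n\ge3$ has size at least $n^2-n+1$ and linear part of rank at least $(n-1)^2+1$. For large $n$, the size bound is weaker than the cubic bounds of \cite{oai,she2}.
\end{remark}

Theorem \ref{T:main} is really a statement about $L$ at infinity, and in that form it allows entries of any degree. Let $L$ be an $m\times m$ matrix of polynomials of degree at most $\delta$ with $\det L=F$. Homogenize each entry to degree $\delta$ using a new variable $t$, and call the result $\bL$. Over the local ring of $\PP^n$ along the hyperplane $t=0$, the Smith normal form of $\bL$ has diagonal entries vanishing to some orders
$$r_1\ge r_2\ge\cdots\ge r_m\ge0.$$
We call these the \emph{exponents of $L$ at infinity}, and we put $r_i=0$ for $i>m$. Their sum is $m\delta-d$. When $\delta=1$, the nonzero exponents are the sizes of the Jordan blocks at infinity of the pencil $\lambda\mapsto L(\lambda x)$ for general $x$.

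\begin{theorem}\label{T:exponents}
Let $F$, $d$ and $c$ be as in Theorem \ref{T:main}. Let $L$ be an $m\times m$ matrix of polynomials of degree at most $\delta$ with $\det L=F$. Then
$$r_1+\cdots+r_j\ge j(d-\delta)\qquad\text{for all }0\le j<c/2.$$
In particular, $m\ge\lceil c/2\rceil(d/\delta-1)+1$.
\end{theorem}

The last bound is attained whenever $\delta$ divides $d$. A bound of the same order for $\delta\le d/2$, with a smaller constant, appears in \cite[Thm.~3.1]{she2}.

Finally, we consider two natural strengthenings of Corollary \ref{C:size}(1). The first is to pass to the \emph{border} determinantal complexity, the least $m$ such that $f$ is a limit of polynomials of determinantal complexity at most $m$. The second is to replace $\lceil c/2\rceil$ by the \emph{strength} of $f$, the least number of reducible forms with sum $f$. The strength is always at least $\lceil c/2\rceil$, and this replacement is valid for homogeneous algebraic branching programs (see \cite{ggil}). Both strengthenings are false.

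\begin{proposition}\label{P:limits}
Let $k=\CC$.
\begin{enumerate}
\item For every $n\ge8$ divisible by $4$, there is a nonsingular quartic form in $n$ variables with border determinantal complexity at most $n+1$. Its determinantal complexity is at least $3n/2+1$.
\item There is a cubic form $g$ of strength $7$ with $\codim\Sing(g)\ge8$ and $\dc(g)\le14<2\cdot7+1$.
\end{enumerate}
\end{proposition}

We do not determine the optimal bound for border complexity, and we do not improve \eqref{E:polar} in that setting.

\begin{remark}
The proof of Theorem \ref{T:exponents} goes as follows. The cokernel of $L$ is free on the affine hypersurface, so there is a nowhere vanishing vector $v$ with $vL=0$. We differentiate this identity and take the $j$-th symmetric power of the result. This produces a nonzero section of a complex of length $2j$ on projective space, and such a section cannot exist in negative degree.

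The exclusion of corank two is due to von zur Gathen \cite{vzg} and \cite[Prop.~2.1]{abv}. The use of factoriality to make the cokernel free is as in \cite{she3}. Combining a Koszul complex on a blowup with duality is familiar from the Brian\c{c}on--Skoda theorem \cite{lt}. Yang \cite{yang} uses hypercohomology of linear complexes to obtain a numerically similar bound for the number of generators of a linearly presented ideal.
\end{remark}

\section{Proofs}

We start with Theorem \ref{T:exponents}. Since $\det\bL$ vanishes to order $m\delta-d$ along $t=0$, we have $r_1+\cdots+r_m=m\delta-d$. For $0\le i\le m$, let $\mu_i$ be the largest degree of an $(m-i)\times(m-i)$ minor of $L$. The largest power of $t$ dividing all such minors of $\bL$ has exponent $(m-i)\delta-\mu_i$. By the Smith normal form, this exponent is also $r_{i+1}+\cdots+r_m$. Hence
\begin{equation}\label{E:minors}
\mu_i=d-i\delta+r_1+\cdots+r_i.
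\end{equation}

We may assume that $k$ is algebraically closed. Now restrict to a general linear subspace of $k^n$ of dimension $c$. This preserves the degree of every minor, and so it preserves the exponents. The corresponding $\PP^{c-1}$ misses the singular locus of the projective hypersurface $f=0$. By Bertini's theorem, which is valid in all characteristics for linear sections of a smooth quasi-projective variety, the restriction of $f$ is nonsingular. So we may assume that
$$n=c\ge5\quad\text{and}\quad f\text{ is nonsingular}.$$

Put $\PP=\PP^n$ and $H=\V(t)$, so that $\bA^n=\PP\setminus H$. Let $X\subseteq\PP$ be defined by the homogenization $\bar F$ of $F$, and let $X^\circ=X\setminus H$. The scheme $X\cap H$ is smooth, so $X$ is smooth along $H$ and meets it transversally. Hence the singular locus $\Sigma$ of $X$ is a finite subset of $\bA^n$. We view $\bL$ and its transpose as maps
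$$\bL\co\cO(-\delta)^m\to\cO^m,\qquad \bL^{\intercal}\co\cO^m\to\cO(\delta)^m.$$
The second map multiplies row vectors on the right by $\bL$. Over $\bA^n$, we trivialize each $\cO(a)$ by $t^a$.

\begin{proposition}\label{P:free}
The hypersurface $X$ is integral and normal. Locally on $\bA^n$, the matrix $L$ is equivalent to $\diag(1,\ldots,1,F)$. There is a row vector $v=(v_1,\ldots,v_m)$ of regular functions on $X^\circ$ that induces an isomorphism $\coker L\cong\cO_{X^\circ}$. In particular, $vL=0$ on $X^\circ$.
\end{proposition}

\begin{proof}
The ring $R=k[t,x]/(\bar F)$ has dimension $n\ge5$, and its singular locus has dimension at most $1$. So $R$ is a normal graded domain that is regular in codimension at most $3$. By a theorem of Grothendieck \cite[Exp.~XI, Cor.~3.14]{sga2}, a local complete intersection ring that is factorial in codimension at most $3$ is factorial. Thus $R$ is factorial at its vertex. The class group of a normal graded domain over $k$ equals that of its localization at the vertex, so $R$ is factorial. Since $R[t^{-1}]=k[X^\circ][t,t^{-1}]$, every line bundle on $X^\circ$ is trivial.

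At a point of $\bA^n$ where $L$ has corank at least $2$, all cofactors vanish, so $F$ and its derivatives vanish. The set of such points is therefore contained in the finite set $\Sigma$. On the other hand, each of its components has codimension at most $4$, by the usual bound for determinantal loci. As $n\ge5$, the set is empty. Hence $L$ is locally equivalent to $\diag(1,\ldots,1,F)$, and $\coker L$ is a line bundle on $X^\circ$. This line bundle is trivial, and we take $v$ to be the quotient map.
\end{proof}

The case $j=0$ of the theorem is trivial. Fix $j$ with $1\le j<n/2$, and put
$$r=r_1+\cdots+r_j.$$
For a map $\phi\co\cA\to\cB$ of vector bundles, let $\Sym^j(\phi)$ be the Koszul complex
$$\textstyle\bigwedge^j\cA\to\bigwedge^{j-1}\cA\otimes\cB\to\cdots\to\cA\otimes\Sym^{j-1}\cB\to\Sym^j\cB,$$
placed in degrees $-j,\ldots,0$. It is functorial in $\phi$, and its cohomology in degree $0$ is $\Sym^j(\coker\phi)$. We use two standard facts, both valid in every characteristic:
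\begin{enumerate}
\item[(a)] if $\phi$ is the inclusion of a subbundle, then $\Sym^j(\phi)$ resolves $\Sym^j(\cB/\cA)$;
\item[(b)] if $\phi=\diag(1,\ldots,1,F)$, then $\Sym^j(\phi)$ is quasi-isomorphic to the two-term complex $F\co\cO\to\cO$.
\end{enumerate}

For a projective variety $Y$, let $\omega_Y^\bullet$ be its dualizing complex \cite{rd}. Let $\omega_Y$ be its lowest cohomology sheaf, which lies in degree $-\dim Y$. If $Y$ is normal, then $\omega_Y$ is the sheaf of rational top forms that are regular along every prime divisor. By adjunction, $\omega_X=\omega_\PP(d)|_X$.

The next proposition is where the exponents enter.

\begin{proposition}\label{P:trace}
There are a normal projective variety $\Gamma$, a birational morphism $\pi\co\Gamma\to X$ that is an isomorphism over $X^\circ$, and a line bundle $\cL$ on $\Gamma$ trivialized over $X^\circ$, with the following properties.
\begin{enumerate}
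\item The functions $v_1,\ldots,v_m$ extend to global sections of $\cL$.
\item Put $\cJ=\pi_*(\omega_\Gamma\otimes\cL^j)\otimes\omega_X^{-1}$. There is a morphism
$$\cJ\to\Sym^j(\bL)(r)$$
in the derived category of $\PP$ that is an isomorphism over $\bA^n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $q=r_j$ and $\rho=\sum_{i=1}^m\min(r_i,q)$. Then $m\delta-\rho=d+\sum_i\max(r_i-q,0)$, so
\begin{equation}\label{E:twist}
m\delta-\rho+jq=d+r.
\end{equation}
Consider the map
$$(\bL\mid t^qI)\co\cO(-\delta)^m\oplus\cO(-q)^m\to\cO^m.$$
Up to sign, a nonzero maximal minor of this matrix is $t^{qi}$ times an $(m-i)\times(m-i)$ minor of $\bL$, for some $i$. It is therefore divisible by $t^{qi+r_{i+1}+\cdots+r_m}$, and hence by $t^\rho$.

Let $b\co\widetilde\PP\to\PP$ be the blowup of the ideal of these maximal minors. It is an isomorphism over $\bA^n$. We keep the notation $\cO(a)$ for pullbacks from $\PP$. Locally on $\widetilde\PP$, one maximal minor divides all the others. By Cramer's rule, the image $\cE\subseteq\cO^m$ of $(\bL\mid t^qI)$ is then a vector bundle of rank $m$. The inclusion $\det\cE\to\cO$ is divisible by $t^\rho$, and $\bL$ factors through a map $L'\co\cO(-\delta)^m\to\cE$. So we have maps
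\begin{equation}\label{E:inclusions}
\det\cE\to\cO(-\rho),\qquad\Sym^j(L')\to b^*\Sym^j(\bL),
\end{equation}
both of which are isomorphisms over $\bA^n$.

Let $p\co Q=\Proj\Sym\cE\to\widetilde\PP$, with tautological quotient $p^*\cE\to\cO_Q(1)$. Composing $L'$ with this quotient gives a map $\cO(-\delta)^m\otimes\cO_Q(-1)\to\cO_Q$. Let $\cK$ be its Koszul complex, in degrees $-m,\ldots,0$. Over $\bA^n$, the zero scheme of this map is $\Proj\Sym(\coker L)$. By Proposition \ref{P:free}, it is a copy of $X^\circ$. It has codimension $m$ in $\bA^n\times\PP^{m-1}$, so $\cK$ resolves its structure sheaf there.

Let $\Gamma$ be the normalization of the closure of this copy of $X^\circ$ in $Q$. Let $\iota\co\Gamma\to Q$ be the resulting finite map, and put
$$\pi=b\circ p\circ\iota,\qquad\cL=\iota^*\cO_Q(1)\otimes\cO(q).$$
Over $X^\circ$ we have $\iota^*\cO_Q(1)=\coker L$, and we trivialize $\cL$ using $v$ and $t^q$. The map $t^qI\co\cO(-q)^m\to\cE$ gives $m$ global sections of $\cL$. They restrict to $v_1,\ldots,v_m$ on $X^\circ$, which proves (1).

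There is a map of complexes $\cK\to\iota_*\cO_\Gamma$, and it is a quasi-isomorphism over $\bA^n$. Apply $\mathrm{R}\cH om(-,\omega_Q^\bullet)$ and use duality for the finite map $\iota$. This gives $\iota_*\omega_\Gamma^\bullet\to\cK^\vee\otimes\omega_Q^\bullet$. Self-duality of the Koszul complex and the canonical bundle formula for $p$ give
\begin{align*}
\cK^\vee&\cong\cK\otimes\cO(m\delta)\otimes\cO_Q(m)[-m],\\
\omega_Q^\bullet&\cong p^*(\omega^\bullet_{\widetilde\PP}\otimes\det\cE)\otimes\cO_Q(-m)[m-1].
\end{align*}
Composing with the natural map $\omega_\Gamma[n-1]\to\omega_\Gamma^\bullet$ and shifting by one, we obtain
$$\iota_*\omega_\Gamma[n]\to\cK\otimes p^*\big(\omega^\bullet_{\widetilde\PP}\otimes\det\cE\otimes\cO(m\delta)\big).$$

Now tensor with $\cO_Q(j)$ and apply $\mathrm{R}p_*$. The terms of $\cK\otimes\cO_Q(j)$ involve $\cO_Q(j-a)$ for $0\le a\le m$. Since $j-a>-m$, these have no higher direct images, and so
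$$\mathrm{R}p_*(\cK\otimes\cO_Q(j))=\Sym^j(L').$$
After composing with \eqref{E:inclusions}, the target becomes $b^*\Sym^j(\bL)(m\delta-\rho)\otimes\omega^\bullet_{\widetilde\PP}$. Apply $\mathrm{R}b_*$, the projection formula and the trace map $\mathrm{R}b_*\omega^\bullet_{\widetilde\PP}\to\omega_\PP[n]$. Finally, precompose with $\pi_*\to\mathrm{R}\pi_*$. The result is a morphism
$$\pi_*\big(\omega_\Gamma\otimes\iota^*\cO_Q(j)\big)\to\Sym^j(\bL)\otimes\omega_\PP(m\delta-\rho).$$
Every step is an isomorphism over $\bA^n$, where $b$ and $\pi$ are isomorphisms and $X^\circ$ is Cohen--Macaulay. Tensoring with $\omega_\PP^{-1}(jq-d)$ and using \eqref{E:twist} proves (2).
\end{proof}

The sheaf $\cJ$ is torsion-free on $X$ and is identified with $\cO_X$ over $X^\circ$. We may therefore regard it as a subsheaf of the constant sheaf $k(X)$.

Let $X'=X\setminus\Sigma$. Let $\cB$ be the restriction to $X'$ of the bundle of vector fields on $\PP$ that are tangent to $H$. Let $\cA$ be the bundle of vector fields on $X'$ that are tangent to $X\cap H$. Since $X'$ is smooth and transversal to $H$, we have an exact sequence of vector bundles
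\begin{equation}\label{E:normal}
0\to\cA\xrightarrow{\ \epsilon\ }\cB\to\cO_{X'}(d)\to0.
\end{equation}

\begin{proposition}\label{P:derivative}
There is a map of complexes $\Sym^j(\epsilon)\to\Sym^j(\bL^\intercal)\otimes\cJ$ on $X'$ that is nonzero on $\cH^0$ at the generic point of $X$.
\end{proposition}

\begin{proof}
Define $\cO_{X'}$-linear maps
\begin{align*}
\alpha&\co\cA\to\cO^m\otimes k(X),&\alpha(\xi)&=\xi(v),\\
\beta&\co\cB\to\cO(\delta)^m\otimes k(X),&\beta(\xi)&=-t^\delta\,v\,\xi(L),
\end{align*}
where vector fields act entry by entry. Differentiating $vL=0$ along $\xi\in\cA$ gives $\xi(v)L=-v\,\xi(L)$. That is, $\bL^\intercal\circ\alpha=\beta\circ\epsilon$. By functoriality we get a map of complexes
$$\Sym^j(\epsilon)\to\Sym^j(\bL^\intercal)\otimes k(X),$$
which in degree $-a$ is $\bigwedge^a\alpha\otimes\Sym^{j-a}\beta$.

We claim that the matrix coefficients of this map, in local frames, are sections of $\cJ$. On $X'\cap X^\circ$ this is clear, since $v$ is regular there.

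Consider a point of $X\cap H$, say with $x_1\ne0$, and put $y_1=t/x_1$. On a neighbourhood $U\subseteq X'$ of this point, choose functions $y_2,\ldots,y_{n-1}$ such that $dy_1,\ldots,dy_{n-1}$ is a basis of $\Omega^1_U$. Put
$$\theta_1=dy_1/y_1,\qquad\theta_i=dy_i\ \ (i\ge2),\qquad\Theta=\theta_1\wedge\cdots\wedge\theta_{n-1}.$$
The $\theta_i$ are dual to a basis $\xi_1,\ldots,\xi_{n-1}$ of $\cA$, and $y_1\Theta$ generates $\omega_X$ on $U$.

Let $Z$ be a prime divisor of $\Gamma$ whose generic point lies over $U\cap H$. Let $\cO_{\Gamma,Z}$ be its valuation ring, with uniformizer $z$, and let $\lambda\in k(X)$ be a generator of $\cL$ at $Z$. To prove the claim, we must show that for each such $Z$ and each coefficient $\varphi$,
\begin{equation}\label{E:regular}
\lambda^{-j}\varphi\,y_1\Theta\ \text{ is regular along }Z.
\end{equation}

Note that $\Gamma$ is smooth at the generic point of $Z$. Call a rational $1$-form \emph{logarithmic} if it is an $\cO_{\Gamma,Z}$-linear combination of $dz/z$ and forms that are regular along $Z$. A wedge product of logarithmic forms has at most a simple pole along $Z$. For every nonzero $h\in k(X)$, the form $dh/h$ is logarithmic. In particular, all the $\theta_i$ are logarithmic.

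By Proposition \ref{P:trace}(1), we can write $v_i=\lambda h_i$ with $h_i\in\cO_{\Gamma,Z}$. Hence
$$\lambda^{-1}dv_i=dh_i+h_i\,d\lambda/\lambda$$
is logarithmic. Next, the matrix $L_1=\bL/x_1^\delta=y_1^\delta L$ is regular near our point. Because $vL=0$, we have $\beta(\xi)=-x_1^\delta\,v\,\xi(L_1)$. So the coefficients of $\beta$ lie in $\lambda\cO_{\Gamma,Z}$.

It follows that a coefficient $\varphi$ in degree $-a$ is an $\cO_{\Gamma,Z}$-linear combination of terms
$$\lambda^j\det\big(\eta_l(\xi_i)\big)_{1\le l\le a,\ i\in S},$$
where $\eta_1,\ldots,\eta_a$ are logarithmic and $S\subseteq\{1,\ldots,n-1\}$ has $a$ elements. We have
$$\det\big(\eta_l(\xi_i)\big)\,\Theta=\pm\,\eta_1\wedge\cdots\wedge\eta_a\wedge\bigwedge_{i\notin S}\theta_i.$$
This form has at most a simple pole along $Z$, and $y_1$ vanishes along $Z$. This proves \eqref{E:regular} and the claim.

At the generic point of $X$, the map on $\cH^0$ is the $j$-th power of the map of one-dimensional spaces $\cB/\cA\to\coker\bL^\intercal$ induced by $\beta$. It remains to see that the latter is nonzero. Over $k(X)$ we can write $\adj L=uv$, where $u$ is a column vector with $Lu=0$. For $\xi$ not tangent to $X$,
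$$v\,\xi(L)\,u=\tr\big(\adj L\cdot\xi(L)\big)=\xi(F)\ne0.$$
So $v\,\xi(L)$ is not in the row space of $L$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:exponents}]
Consider the complex
$$\cT=\Sym^j(\bL^\intercal)\otimes\Sym^j(\bL)\otimes\cO(r-jd)$$
on $\PP$. It lies in degrees $-2j,\ldots,0$, and its terms are direct sums of line bundles. The term $\cT^0$ is a direct sum of copies of $\cO(r-jd+j\delta)$.

By \eqref{E:normal} and fact (a), the complex $\Sym^j(\epsilon)$ resolves $\cO_{X'}(jd)$. Propositions \ref{P:derivative} and \ref{P:trace} therefore give morphisms
$$\cO\to\cO_{X'}\cong\Sym^j(\epsilon)(-jd)\to\Sym^j(\bL^\intercal)\otimes\cJ(-jd)\to\cT$$
in the derived category of $\PP\setminus\Sigma$. The composite is nonzero on $\cH^0$ at the generic point of $X$. So the hypercohomology group $H^0(\PP\setminus\Sigma,\cT)$ is nonzero.

By Proposition \ref{P:free} and fact (b), near each point of $\Sigma$ the complex $\cT$ is quasi-isomorphic to a complex of free modules in degrees $-2,-1,0$. Hence the local cohomology $H^i_\Sigma(\cT)$ vanishes for $i<n-2$, and in particular for $i=0,1$. Therefore
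$$H^0(\PP,\cT)=H^0(\PP\setminus\Sigma,\cT)\ne0.$$

Since $2j<n$, we have $H^a(\PP,\cT^{-a})=0$ for $1\le a\le2j$. The hypercohomology spectral sequence then shows that $H^0(\PP,\cT)$ is a quotient of $H^0(\PP,\cT^0)$. Thus $\cO(r-jd+j\delta)$ has a nonzero section, which means that $r\ge j(d-\delta)$.

For the last assertion, take $j=\lceil c/2\rceil-1$ and use $r\le m\delta-d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main} and Corollary \ref{C:size}]
Apply Theorem \ref{T:exponents} with $\delta=1$. It gives $m-d\ge r_1+\cdots+r_j\ge j(d-1)$, so $j<m$. By \eqref{E:minors},
$$\mu_j\ge d-j+j(d-1)=(j+1)(d-2)+2.$$
This proves the theorem.

Now put $w=\lceil c/2\rceil$ and $j=w-1$. A minor of size $m-j$ has degree at most $m-j$. Hence $m-w+1\ge w(d-2)+2$, which is part (1) of the corollary. By Laplace expansion, the part of degree $a$ of any minor of $L$ is a linear combination of $a\times a$ minors of the linear part. So the linear part has rank at least $\mu_{w-1}$, which is part (2).
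\end{proof}

The upper bounds all come from the standard passage from branching programs to determinants. Let $D$ be a strictly triangular matrix of linear forms, let $B$ be a row of linear forms, and let $C$ be a column of linear forms. Then
\begin{equation}\label{E:abp}
\det\begin{pmatrix}0&B\\-C&I-D\end{pmatrix}=B(I-D)^{-1}C=\sum_{a\ge0}BD^aC.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:sharp}]
Put $w=\lceil c/2\rceil$. First let $f=\sum_{i=1}^w\ell_{i1}\cdots\ell_{id}$ be any sum of $w$ products of linear forms. Let $D$ be block diagonal with $w$ blocks of size $d-1$. The $i$-th block has $\ell_{i2},\ldots,\ell_{i,d-1}$ on its superdiagonal and zeros elsewhere. Let $B$ have $\ell_{i1}$ in the first position of block $i$, and let $C$ have $\ell_{id}$ in the last position of block $i$. All other entries of $B$ and $C$ are zero. Then \eqref{E:abp} is a determinantal expression $L$ for $f$ of size $w(d-1)+1$.

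The nonconstant entries of $L$ lie in the first row, in the first column, and in $w(d-2)$ further positions. So the linear part has rank at most $w(d-2)+2$. With $N=(I-D)^{-1}$, we have
$$L^{-1}=\begin{pmatrix}1/f&-BN/f\\NC/f&N-NCBN/f\end{pmatrix}.$$
The entries of $N$ have degree at most $d-2$. So every entry of $L^{-1}$ is a rational function of degree at most $d-2$. By Jacobi's identity, each $(m-j)\times(m-j)$ minor of $L$ is $\pm f$ times a $j\times j$ minor of $L^{-1}$. Its degree is therefore at most $d+j(d-2)=(j+1)(d-2)+2$.

It remains to choose the $\ell_{ia}$. If $c$ is even, take them to be distinct variables. Then $\Sing(f)$ is the locus where at least two factors of each product vanish, and it has codimension $2w$. If $c$ is odd, replace the last product by $y^d$ for a new variable $y$. Then the last condition becomes $y=0$, and the codimension is $2w-1$. In both cases the upper bounds just proved match the lower bounds of Theorem \ref{T:main} and Corollary \ref{C:size}.
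\end{proof}

If $\delta$ is a proper divisor of $d$, we can group the factors of each product into $d/\delta$ monomials of degree $\delta$. The same construction then gives a matrix of size $w(d/\delta-1)+1$, so the size bound in Theorem \ref{T:exponents} is attained. If $\delta=d$, it is attained by the $1\times1$ matrix $(f)$.

\begin{proof}[Proof of Corollary \ref{C:exact}]
The lower bounds follow from Corollary \ref{C:size}, with $c=2w$, $c=n$ and $c=5$ respectively. The upper bound in (1) was proved above. The same construction applies in (2), because $x_i^d+x_{i+1}^d$ is a product of linear forms.

For (3), a general hyperplane section of the threefold is a smooth cubic surface, so the threefold contains two disjoint lines. Choose coordinates in which these are $\V(z,x_1,x_2)$ and $\V(z,y_1,y_2)$. Every cubic monomial vanishing on both lines lies in the product of their ideals. Hence
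$$f=(z,x_1,x_2)\,M\,(z,y_1,y_2)^\intercal$$
for a $3\times3$ matrix $M$ of linear forms. Now apply \eqref{E:abp} with $B=(z,x_1,x_2,0,0,0)$, $D=\left(\begin{smallmatrix}0&M\\0&0\end{smallmatrix}\right)$ and $C=(0,0,0,z,y_1,y_2)^\intercal$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:limits}]
(1) Let $x=(x_1,x_2,x_3,x_4)^\intercal$, and put
$$\Omega=\begin{pmatrix}0&1&0&0\\-1&0&0&0\\0&0&0&1\\0&0&-1&0\end{pmatrix},\qquad
T=\begin{pmatrix}x_3&0&0&0\\0&x_4&0&0\\-x_1&x_3&-x_2&0\\x_4&-x_2&0&-x_1\end{pmatrix}.$$
Then $Tx=(x_1x_3,\,x_2x_4,\,-x_1^2,\,-x_2^2)^\intercal$ and $x^\intercal T=(x_4^2,\,x_3^2,\,-x_2x_3,\,-x_1x_4)$. Hence $x^\intercal\Omega x=x^\intercal Tx=0$, and
$$x^\intercal T\Omega^{-1}Tx=x_1^3x_4+x_1x_3^3-x_2^3x_3-x_2x_4^3.$$
Call this quartic $h$. Its critical points satisfy
$$x_3^3=-3x_1^2x_4,\qquad x_4^3=-3x_2^2x_3,\qquad x_2^3=3x_1x_3^2,\qquad x_1^3=3x_2x_4^2.$$
Multiplying these equations gives $80(x_1x_2x_3x_4)^3=0$. If one variable vanishes, the equations force all of them to vanish. So $h$ is nonsingular.

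Let $f$ be the sum of $n/4$ copies of $h$ in disjoint sets of variables. It is nonsingular as well. Let $x$ now denote the column of all $n$ variables, and replace $\Omega$ and $T$ by the corresponding block diagonal matrices. Put
$$G=\det\begin{pmatrix}0&x^\intercal\Omega\\-\Omega x&\Omega+T\end{pmatrix}.$$
As a power series,
$$G=\det(\Omega+T)\cdot x^\intercal\big(\Omega-T+T\Omega^{-1}T-\cdots\big)x=f+(\text{terms of higher degree}).$$
Thus $f=\lim_{s\to0}s^{-4}G(sx)$ is a limit of determinants of size $n+1$. On the other hand, Corollary \ref{C:size} gives $\dc(f)\ge3n/2+1$.

(2) Take a variable $x_0$ and eight triples of variables $p,y,a,z,p',y',a',z'$. Put
$$g=\det(p,y,a)+\det(p',y',a')+x_0\,(a'\cdot y+p\cdot z+p'\cdot z').$$
Setting $x_0=0$ leaves a sum of two generic $3\times3$ determinants, whose singular locus has codimension $8$. So $\codim\Sing(g)\ge8$.

Split a $13$-dimensional space into blocks of sizes $1,3,3,3,3$, and define
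\begin{gather*}
B=(0,\,a',\,-a,\,p,\,p'),\qquad C=(x_0,\,a,\,a',\,0,\,0)^\intercal,\\
D(\tau,\mu,\mu',\sigma,\sigma')=(0,\ \tau y,\ 0,\ y\times\mu+\tau z,\ y'\times\mu'+\tau z').
\end{gather*}
The matrix $D$ is strictly triangular. We have $BC=0$ and $BDC=g$. We also have $D^2C=0$, because $y\times y=0$. So $\dc(g)\le14$ by \eqref{E:abp}.

The strength of a cubic form is the least codimension of a linear subspace on which it vanishes. Since $g\in(x_0,p,p')$, its strength is at most $7$. Suppose that $g$ vanishes on a subspace of codimension $6$.

The form $g$ is invariant under the diagonal torus of $\mathrm{SL}_3$, acting by the standard representation on $p,y,a,z'$ and by its dual on $p',y',a',z$. It is also invariant under $\CC^*$, acting on $x_0,p,y,a,z,p',y',a',z'$ with weights $0,1,2,-3,-1,6,-4,-2,-6$. The product of these tori acts on the $25$ variables by distinct characters. By the Borel fixed point theorem, $g$ then vanishes on a coordinate subspace of codimension $6$.

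So there are six variables such that every monomial of $g$ contains one of them. Each of the two determinants requires three of these variables. Hence none of the six is $x_0$, $z_i$ or $z_i'$. The monomials $x_0p_iz_i$ and $x_0p_i'z_i'$ now force the six variables to be the $p_i$ and the $p_i'$. But $x_0a_1'y_1$ contains none of these, which is a contradiction. Therefore $g$ has strength $7$.
\end{proof}

\begin{thebibliography}{GGIL22}

\bibitem[ABV17]{abv}
J.~Alper, T.~Bogart, and M.~Velasco, \emph{A lower bound for the determinantal complexity of a hypersurface}, Found. Comput. Math. \textbf{17} (2017), 829--836; arXiv:1505.02205.

\bibitem[Gat87]{vzg}
J.~von zur Gathen, \emph{Permanent and determinant}, Linear Algebra Appl. \textbf{96} (1987), 87--100.

\bibitem[GGIL22]{ggil}
F.~Gesmundo, P.~Ghosal, C.~Ikenmeyer, and V.~Lysikov, \emph{Degree-restricted strength decompositions and algebraic branching programs}, arXiv:2205.02149 (2022).

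\bibitem[Gro68]{sga2}
A.~Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}, North-Holland, 1968.

\bibitem[Har66]{rd}
R.~Hartshorne, \emph{Residues and duality}, Lecture Notes in Mathematics, vol.~20, Springer, 1966.

\bibitem[Ju26]{ju}
J.-H.~Ju, \emph{Lower bounds for determinantal complexity via affine linear subspaces and Hessian rank loci}, arXiv:2612.16495 (2026).

\bibitem[Kum19]{kumar}
M.~Kumar, \emph{A quadratic lower bound for homogeneous algebraic branching programs}, Comput. Complexity \textbf{28} (2019), 409--435.

\bibitem[KV22]{kv1}
M.~Kumar and B.~L.~Volk, \emph{A lower bound on determinantal complexity}, Comput. Complexity \textbf{31} (2022); arXiv:2009.02452.

\bibitem[KV26]{kv2}
M.~Kumar and B.~L.~Volk, \emph{A quadratic lower bound on determinantal complexity}, arXiv:2609.34462 (2026).

\bibitem[LT81]{lt}
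J.~Lipman and B.~Teissier, \emph{Pseudo-rational local rings and a theorem of Brian\c{c}on--Skoda about integral closures of ideals}, Michigan Math. J. \textbf{28} (1981), 97--116.

\bibitem[Ope26]{oai}
OpenAI, \emph{A cubic lower bound for border determinantal complexity of the permanent}, preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem[She26a]{she1}
K.~Sheshadri, \emph{Conormal lower bounds for determinantal complexity: Fermat slices, tight bounds, and a ceiling}, arXiv:2606.15970 (2026).

\bibitem[She26b]{she2}
K.~Sheshadri, \emph{Cubic lower bounds for the permanent in odd characteristic, for Pfaffian representations, and for polynomial entries}, arXiv:2610.40484 (2026).

\bibitem[She26c]{she3}
K.~Sheshadri, \emph{Determinant boundaries and gaps in determinantal complexity}, arXiv:2611.03554 (2026).

\bibitem[Xie26]{xie}
Y.~Xie, \emph{Dimensions of permanental varieties in arbitrary size}, arXiv:2609.27320 (2026).

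\bibitem[Yan26]{yang}
F.~Yang, \emph{The Eisenbud--Huneke--Ulrich conjecture and bounds on minimal generators}, arXiv:2609.12302 (2026).

\end{thebibliography}
\end{document}
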